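\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}
\title{Resolving SM-like scenarios with the two-photon width at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Two Higgs Doublet Model without soft $Z_2$ breaking, a heavy charged Higgs boson lowers the two-photon width of an SM-like Higgs boson by about 10\%. The quartic couplings are then large, and their effect on this prediction has been known to two loops.

We obtain the three-loop term in the ratio of the two-photon and fermionic widths, at leading power in the heavy masses. It is given in closed form for arbitrary $M_H$, $M_A$, $M_{H^\pm}$ and $\tan\beta$. A scaling relation removes the need for three-loop integrals. For a common heavy mass between 400~GeV and the unitarity limit, the ratio stays 9--10\% below its SM value. For equal masses and $\tan\beta=1$ we also find the width itself at three loops. For $M_A=M_{H^\pm}$ we find the $Z\gamma$ width at two loops.
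\end{abstract}
\end{frontmatter}

\section{Introduction}

A Higgs boson with the tree-level couplings of the Standard Model (SM) may still belong to a larger scalar sector. Ginzburg, Krawczyk and Osland \cite{GKO} showed that in the Two Higgs Doublet Model (2HDM) the $H^\pm$ loop can reveal this. If the $Z_2$ symmetry is not softly broken, the two-photon width falls by about 10\% however heavy $H^\pm$ is, while a Photon Collider could measure it to 2\%. This non-decoupling has been studied further in \cite{BD}.

The result of \cite{GKO} is a one-loop one, and it arises when the heavy masses come entirely from large quartic couplings. The leading two-loop corrections were found by Degrassi and Slavich for the aligned 2HDM \cite{DS}, and by Aiko, Braathen and Kanemura for the inert doublet model \cite{ABK}. They can exceed the expected experimental error. To our knowledge the next order has not been calculated.

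Here we calculate it. Like \cite{DS,ABK}, we use the low-energy theorem \cite{LET}. We combine it with the renormalization group to gain one loop order, an idea known from the coupling of the Higgs boson to gluons \cite{CKS}. It applies here because the SM-like Higgs boson lies along a nearly flat direction of the Gildener--Weinberg type \cite{GW}.

\section{Standard-Model-like scenario with heavy scalars}

We consider the CP-conserving 2HDM under the following conditions.
\begin{itemize}
\item There is no soft $Z_2$ breaking, $m_{12}^2=0$. This is the case shown in Fig.~1 of \cite{GKO}. (It is called $\lambda_5=0$ there; our $\lambda_5$ below is a different parameter.)
\item The observed boson $h$ is aligned with the vacuum expectation value. As in \cite{DS}, the $h$--$H$ mixing vanishes at $p^2=M_h^2$ in each order.
\item The masses $M_H$, $M_A$, $M_{H^\pm}\sim M$ are large compared with $M_h$, $M_W$, $m_t\sim m$. Their ratios and $\tan\beta$ are arbitrary.
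\end{itemize}
The expansion parameters are
\begin{equation}
\xi_j=\frac{M_j^2}{8\pi^2v_F^2},\qquad v_F=246.22\mbox{ GeV},
\end{equation}
where $M_j$ are the heavy pole masses. The one-, two- and three-loop amplitudes grow as $1$, $\xi$ and $\xi^2$, up to logarithms. We keep all these terms and neglect, in each order, corrections of relative size $m^2/M^2$. At this accuracy the results are the same for all types of Yukawa interaction.

Following \cite{GKO}, we write $\chi_i$ for the ratio of an amplitude to its SM value. Thus $\chi_f$ refers to decays into light fermions, $\chi_{\gamma\gamma}$ and $\chi_{Z\gamma}$ to the loop couplings, and $\chi_{3h}$ to the $h^3$ coupling.

\section{Contributions at the required precision}

We separate the loop momenta into hard ones, of order $M$, and soft ones, of order $m$ \cite{Smirnov}. The hard parts are the vertices of an effective theory of the SM particles. A gauge or Yukawa interaction inside a hard part costs a factor $m^2/M^2$. The hard parts can therefore be found in the purely scalar theory with external gauge fields.

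For a constant neutral background of length $v$, the hard Lagrangian contains
\begin{equation}
-\Omega-\frac14\left(\frac1{e^2}-\frac{p}{48\pi^2}\right)F_{\mu\nu}F^{\mu\nu}.
\end{equation}
It also contains kinetic terms for $h$ and for the Goldstone boson $G^\pm$, with factors $Z_h$ and $Z_G$. Gauge invariance gives $v_F^2=Z_Gv^2$. With derivatives taken at fixed $\beta$, we define
\begin{equation}
K=\sqrt{\frac{Z_G}{Z_h}},\qquad
1+W=\frac{\partial\ln v_F^2}{\partial\ln v^2},\qquad
S_{\rm hard}=\frac{\partial p}{\partial\ln v^2}.
\end{equation}
The normalized field $h$ rescales the background by $\delta v/v=Kh/v_F$. Hence its couplings to fermions and to $W$ bosons are the SM ones multiplied by $K$ and by $K(1+W)$. The local $h\gamma\gamma$ amplitude is $KS_{\rm hard}/3$, in the normalization where a very heavy $W$ gives $-7$.

A hard vertex with $L$ loops scales as $M^{2L+2-d}$ at fixed $v$. Here $d$ counts derivatives, gauge and Yukawa couplings, and fermion pairs. Thus $d=0$ for the $h^n$ vertices, $d=2$ for the other SM-like vertices, and $d=4$ for $h^nF^2$. The $h^n$ vertices have no term of order $M^2$ at tree level, because of the flat direction. At three loops the power $M^4$ arises in only four ways:
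\begin{itemize}
\item[(a)] There is no soft loop. This gives the local amplitude.
\item[(b)] There is one soft loop with $d=2$ vertices. This gives the $W$ and $t$ loops with rescaled couplings.
\item[(c)] There is one soft loop with a one-loop $h^3$ vertex. Such a loop is neutral, so both photons must come from a one-loop $d=4$ vertex. This gives the bubble $h\to hh\to\gamma\gamma$ and a correction to the external leg.
\item[(d)] There are two soft loops and a one-loop $h^3$ vertex.
\end{itemize}

The graphs (d) are finite and were calculated in \cite{DGMP}. To first order in $\chi_{3h}-1$, an anomalous $h^3$ coupling multiplies a width by $1+(C_1+2\delta Z_H)(\chi_{3h}-1)$, where
\begin{equation}
\delta Z_H=-\frac{9M_h^2}{32\pi^2v_F^2}\left(\frac{2\pi}{3\sqrt3}-1\right).
\end{equation}
At $M_h=125$~GeV one has $C_1=0.0049$ for photons and $C_1=0$ for light fermions.

Let $S$ be the sum of $S_{\rm hard}$ and the bubble in (c), and let $A_{\rm SM}=A_W+A_t$ be the one-loop SM amplitude. Then
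\begin{align}
\chi_f&=K\left[1+\delta Z_H(\chi_{3h}-1)\right],\label{chif}\\
\frac{\chi_{\gamma\gamma}}{\chi_f}&=1+\frac{S/3+WA_W}{A_{\rm SM}}+\frac{C_1}{2}(\chi_{3h}-1).\label{ratio}
\end{align}
We need $S$ and $W$ through order $\xi^2$.

\section{Two-Higgs-Doublet Model}

With $s_i=\Phi_i^\dagger\Phi_i$ and $P=\Phi_1^\dagger\Phi_2$, the usual $Z_2$-symmetric potential can be written as
\begin{equation}
V=\sum_i m_{ii}^2s_i+\frac12\sum_{i,k}U_{ik}s_is_k
+\lambda_{45}\left(|P|^2-s_1s_2\right)-2\lambda_5({\rm Im}\,P)^2 .
\label{V}
\end{equation}
Here $\lambda_{45}=\lambda_4+\lambda_5$, $U_{11}=\lambda_1$, $U_{22}=\lambda_2$ and $U_{12}=\lambda_3+\lambda_{45}$. The background is $s_i=v_i^2/2$, with $\tan\beta=v_2/v_1$. All these are $\overline{\rm MS}$ quantities at a scale $\mu$.

{\it From now on, quartic couplings are given in units of $16\pi^2$, and running squared masses and $\mu^2$ in units of $8\pi^2v^2$.} We put
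\begin{equation}
c=\cot2\beta,\qquad n=(\sin^2\beta,\cos^2\beta),\qquad \tau_i=\partial V/\partial s_i .
\end{equation}
The CP-even mass matrix is $\tau_i\delta_{ik}+2U_{ik}v_iv_k/v^2$. We denote the $hh$, $hH$ and $HH$ elements of its second term by $z$, $\zeta$ and $y$, with $H$ along $(-\sin\beta,\cos\beta)$. We also put $x=-\lambda_{45}$ and $a=-2\lambda_5$.

To first order in $\tau_i$, $z$ and $\zeta$, the four heavy real fields ($H^\pm$, $H$, $A$) have squared masses $x_j+n\cdot\tau$, where
\begin{equation}
x_j=(x,x,y,a).
\end{equation}
We abbreviate
\begin{equation}
\ell_j=\ln\frac{x_j}{\mu^2},\quad \ell=\ln\frac{x}{\mu^2},\quad
I_j=x_j(\ell_j-1),\quad \rho=\frac12\sum_jx_j^2 .
\end{equation}
At $z=\zeta=0$ the couplings are
\begin{equation}
\lambda_1=\frac y2\tan^2\beta,\quad \lambda_2=\frac y2\cot^2\beta,\quad
\lambda_3=x-\frac y2,\quad \lambda_4=\frac a2-x,\quad \lambda_5=-\frac a2 .
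\label{lam}
\end{equation}
At this point the derivatives $v\,\partial/\partial H$ of the four squared masses are $2cy\,(1,1,3,1)$.

Let $R=\sum_is_i\,\partial/\partial s_i$ and $\Omega_i=\partial\Omega/\partial s_i$. The vacuum is stationary, and the radial direction is an eigenvector of the mass matrix with negligible eigenvalue. Hence
\begin{equation}
\Omega_i=0,\qquad R\,\Omega_i=0 .
\label{vac}
\end{equation}
So $x$, $y$, $a$ are of order $\xi$, while $\tau_i$, $z$, $\zeta$ are of order $\xi^2$. With the one-loop Coleman--Weinberg potential $\Omega^{(1)}$, Eq.~(\ref{vac}) gives $\tau_i=-\Omega_i^{(1)}$ and
\begin{equation}
z=-\sum_jx_j^2\ell_j,\qquad \zeta=-cy\,(2x\ell+3y\ell_y+a\ell_a).
\label{zzeta}
\end{equation}
The same potential gives $R\,m_h^2=2\rho$ for the field-dependent mass of $h$. This is the known correction to the $h^3$ coupling \cite{KOSY},
\begin{equation}
\chi_{3h}-1=\frac{32\pi^2v_F^2}{3M_h^2}\,\rho .
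\label{tri}
\end{equation}

We also need the running of the couplings \cite{MV,CE}. A dot denotes $d/d\ln\mu^2$. The combination $\lambda_{45}$ runs multiplicatively, $\dot\lambda_{45}=(\Gamma_1+\Gamma_2)\lambda_{45}$, and the fields obey $\dot s_i=-\gamma_is_i$, with
\begin{align}
\Gamma_1&=\lambda_1+\lambda_2+4\lambda_3+2\lambda_4+4\lambda_5,\nonumber\\
\Gamma_2&=-\tfrac72(\lambda_1^2+\lambda_2^2)-2(\lambda_1+\lambda_2)(10\lambda_3+5\lambda_4+6\lambda_5)\nonumber\\
&\quad-14\lambda_3^2-14\lambda_3\lambda_4-24\lambda_3\lambda_5-16\lambda_4\lambda_5+3\lambda_5^2,\\
\gamma_i&=\tfrac32\lambda_i^2+\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2+\tfrac32\lambda_5^2 .\nonumber
\end{align}
Let $\gamma_h=\gamma_1\cos^2\beta+\gamma_2\sin^2\beta$. Through order $\xi^2$ we then have
\begin{align}
\Gamma_1&=\Gamma+3z+6c\zeta,\qquad \Gamma=2x-y-a+2c^2y,\nonumber\\
\Gamma_2&=\tfrac{19}4(y^2+a^2)-3x(y+a)-\tfrac32ya+2c^2y(3y-10x+a)-14c^4y^2,\nonumber\\
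\gamma_h&=\bar\gamma+\tfrac32c^2y^2,\qquad
\gamma_1+\gamma_2=2\bar\gamma+6c^2(1+c^2)y^2,\label{anom}\\
\bar\gamma&=x^2-\tfrac12x(y+a)+\tfrac58(y^2+a^2)-\tfrac14ya .\nonumber
\end{align}
In these variables the five one-loop equations for the quartic couplings are, at leading order,
\begin{align}
&\dot x=x\Gamma,\qquad \dot z=2\rho,\qquad \dot\zeta=cy(2x+3y+a),\nonumber\\
&\dot y=y(3y-2x-a+12c^2y),\qquad \dot a=a(3a-2x-y+2c^2y).
\label{flow}
\end{align}

\section{Scaling relation}

For $m_{12}^2=0$ the only scales in the hard theory are $s_i$, $m_{ii}^2$ and $\mu^2$. Let $Q$ be a hard quantity of mass dimension $2N$. Dimensional analysis eliminates its explicit $\mu$ derivative, so that
\begin{align}
\dot Q&=(N-R+D)\,Q,\label{scal}\\
D&=\sum_k\dot\lambda_k\frac{\partial}{\partial\lambda_k}
+\sum_i\left(\dot m_{ii}^2-m_{ii}^2\right)\frac{\partial}{\partial m_{ii}^2}
-\sum_i\gamma_is_i\frac{\partial}{\partial s_i}.\nonumber
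\end{align}
The left-hand side is fixed by the difference between the running of the full theory and that of the effective theory.

In the full theory each doublet contributes $-(1-3\gamma_i)/48\pi^2$ to the running of $1/e^2$. To see this, note that quartic couplings first enter at three loops. Charge conservation reduces the non-factorizable graphs to one invariant, the trace of $\gamma$ weighted by the squared charge. Its coefficient follows from the SM result \cite{MSS}: for the potential $\lambda(\Phi^\dagger\Phi)^2$ the scalar term is multiplied by $1-18\lambda^2$, while $\gamma=6\lambda^2$.

In the effective theory $G^\pm$ contributes $-1/48\pi^2$. The two-loop soft graphs with an $h^3$ vertex have no overall divergence. At our order all other soft divergences of $p$, $v_F^2$ and $\Omega_i$ are proportional to light squared masses, which vanish by Eq.~(\ref{vac}).

In the vacuum we thus have $\dot p=-1+3(\gamma_1+\gamma_2)$, while $v_F^2$ and $\Omega_i$ do not run. Equations (\ref{vac}) and (\ref{scal}) then give the {\it scaling relation}
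\begin{equation}
S_{\rm hard}=1-3(\gamma_1+\gamma_2)+Dp,
\label{master}
\end{equation}
together with
\begin{equation}
W=-\gamma_h+D\ln Z_G,\qquad D\,\Omega_i=0 .
\label{aux}
\end{equation}

At leading order $D$ acts on $x,y,a,z,\zeta$ as in Eq.~(\ref{flow}), giving terms of order $\xi^2$. The last relation in Eq.~(\ref{aux}) shows that $D\tau_i=-D\Omega_i^{(1)}+O(\xi^4)$, which is only of order $\xi^3$.

The $L$-loop term $p^{(L)}$ is a power series in $z,\zeta,\tau_i$. Apart from logarithms, it is homogeneous of degree $L-1$ in these variables and $x,y,a$. Therefore $Dp^{(L)}=O(\xi^L)$, and {\it the three-loop term of $p$ is not needed}. The two-loop term is needed at $\tau_i=0$, but including its terms linear in $z$ and $\zeta$.

The one-loop term is $p^{(1)}=\ell+n\cdot\tau/x+O(\tau^2/x^2)$, and $D\ell=\Gamma_1+\Gamma_2-\gamma_h$. Hence
\begin{equation}
Dp=\Gamma_1+\Gamma_2-\gamma_h+D\hat p+O(\xi^3),\qquad
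\hat p=p^{(2)}-\frac1x\sum_in_i\Omega_i^{(1)} .
\label{Dp}
\end{equation}

\section{Photon self-energy away from alignment}

The two-loop self-energy at $z=\zeta=0$ was first calculated in \cite{DS}. We also need its first derivatives in $z$ and $\zeta$, so we derive it afresh.

Let $k/v$ denote a trilinear coupling, and let $\theta=\zeta/y$ be the mixing angle. To first order, Eq.~(\ref{V}) gives for the mass eigenstates
\begin{equation}
\begin{array}{ll}
k_{hH^+H^-}=2x+z,\qquad & k_{HH^+H^-}=2cy+\theta(2x+y),\\
|k_{HH^\pm G^\mp}|=|y-x|,\qquad & |k_{AH^\pm G^\mp}|=|a-x| .
\end{array}
\end{equation}
The other trilinear couplings of charged scalars are at least of first order in $z,\zeta$, and they enter squared.

Consider a sunset vacuum graph in a constant magnetic field $B$, in $4-2\epsilon$ dimensions. Its charged lines have proper times $\alpha_1,\alpha_2$, and its neutral line has $\alpha_3$. The phases of the charged propagators cancel. After integration over the relative position of the vertices, the field multiplies the integrand by
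\[
\frac{B\alpha_1}{\sinh B\alpha_1}\,\frac{B\alpha_2}{\sinh B\alpha_2}\,
\frac{\alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1}}{B\coth B\alpha_1+B\coth B\alpha_2+\alpha_3^{-1}} .
\]
The $B^2$ term contributes $-\frac32k^2J$ to $p$ for the pair $H^+H^-$, and $-3k^2J$ for the pairs $H^\pm G^\mp$. With $\Delta=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$,
\begin{equation}
J=\int d^3\alpha\;\Delta^{\epsilon-2}
\left[\frac{(\alpha_1+\alpha_2)^2}{6}-\frac{\alpha_1^2\alpha_2^2}{3\Delta}\right]
e^{-\sum_i\alpha_im_i^2}.
\end{equation}
In both cases the $H^\pm$ mass counterterm adds $(k^2/2x)(1/\epsilon-\ell)$. Below, $\eta=m_3^2/x$ and $w=t(1-t)$, with $0<t<1$ and $0<u<\infty$.

{\it The pair $H^+H^-$.} We substitute $\alpha_1=Tt$, $\alpha_2=T(1-t)$, $\alpha_3=Twu$ and obtain
\begin{equation}
J=\Gamma(1+2\epsilon)\int dt\,du\;
\frac{w^{\epsilon-1}(1+u)^{\epsilon-2}}{(x+m_3^2wu)^{1+2\epsilon}}
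\left[\frac16-\frac{w}{3(1+u)}\right].
\label{Jxx}
\end{equation}
At $m_3=0$ this equals $(1/\epsilon+\frac12-2\ell)/3x$, and the remainder is finite. The renormalized contribution to $p$ is $(k^2/2x)[\ell+j(\eta)]$, where
\begin{align}
j(\eta)&=-\frac12+\int\frac{dt\,du\;\eta u}{(1+u)^2(1+\eta wu)}\left[\frac12-\frac{w}{1+u}\right]\nonumber\\
&=-1+\frac12\left(\eta\phi+\eta^2\phi'+\eta^2\phi''\right),\qquad
\phi(\eta)=\int_0^1dt\,\frac{\ln\eta w}{\eta w-1}.
\end{align}
Integration by parts in $t$ gives $\eta(\eta-4)\phi'+(\eta-2)\phi=2\ln\eta$. This removes the derivatives:
\begin{equation}
j=\ln\eta-1+g(\eta),\qquad
g(\eta)=\frac1{\eta-4}+\frac{(\eta-10)\ln\eta+6\phi(\eta)}{(\eta-4)^2}.
\label{g}
\end{equation}
The singularity at $\eta=4$ is removable. For $H$ exchange we use this result directly.

For $h$ exchange $\eta=z/x$ is small, and $j=-\frac12+\frac\eta2(\frac56-\ln\eta)+\dots$ Here we must remove the soft $h$ tadpole on the one-loop $h^2F^2$ vertex, which belongs to the effective theory. Its part proportional to $k^2$ is $-(k^2z/4x^2)[\ln(z/\mu^2)-1]$. The hard contribution is therefore
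\begin{equation}
\frac{(2x+z)^2}{2x}\left[\ell-\frac12+\frac{z}{2x}\left(\ell-\frac16\right)\right].
\end{equation}

{\it The pairs $H^\pm G^\mp$.} We substitute $\alpha_1=Tt$, $\alpha_3=T(1-t)$, $\alpha_2=Twu$. The infrared poles of the $u$ integrals cancel, leaving
\begin{equation}
J=\frac{\Gamma(1+2\epsilon)}{6(1-\epsilon)}\int_0^1dt\;w^\epsilon\,
\frac{t/(1-t)+3t^2-2t}{[xt+m_3^2(1-t)]^{1+2\epsilon}}+O(\epsilon).
\end{equation}
With $\delta=\eta-1$, the renormalized contribution of $H$ or $A$ exchange is
\begin{equation}
\frac x2\left[\delta^2\ell+\eta\left(\delta-1-\frac3\delta\right)\ln\eta-\delta^2+\frac52\delta+3\right].
\end{equation}

{\it Figure-eight graphs.} These shift the $H^\pm$ mass, and so does the last term of $\hat p$. For each heavy field, the former involve its quartic coupling to $H^+H^-$. The latter involves the derivative $\sum_in_i\partial/\partial s_i$ of its squared mass, with the opposite sign.

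The direct contractions of the $U_{ik}$ vertices cancel against the derivatives of $\tau_i$. Two kinds of term remain. One is the exchange contraction of $H^\pm$, with coupling $\sum n_iU_{ik}n_k=z/2+2c\zeta+2c^2y$. The other comes from the explicit factors $v_i$ in the mass matrices. Together they contribute
\begin{equation}
\frac1x\left[\left(\frac z2+2c\zeta+2c^2y-x\right)I_x-\frac a2I_a
-\frac y2\left(1+4c^2+4c\theta\right)I_y\right].
\end{equation}

We now add all contributions. From here on $\eta=y/x$ and $\eta_a=a/x$. The sum is
\begin{align}
\hat p&=\left(\Gamma_1+\tfrac12z\right)\ell+x\left[f(\eta)+f(\eta_a)\right]
+2c^2y\left[\eta g(\eta)-1\right]\nonumber\\
&\quad-\tfrac53z+2c\zeta\left[(\eta+2)g(\eta)+2\ln\eta-3\right],\label{phat}\\
f(\eta)&=\frac{9\eta-1}{4}-\frac{\eta(2\eta+1)}{2(\eta-1)}\ln\eta .
\end{align}

There are two checks. First, the graphs reproduce $\Gamma_1$ as the coefficient of $\ell$, including its $z$ and $\zeta$ terms. The extra $z/2$ matches the scale dependence of the full soft tadpole, Eq.~(\ref{tad}) below. Second, for $x\to0$ the symmetry of Eq.~(\ref{V}) is enlarged and $H^\pm$ becomes a Goldstone boson. Accordingly, the $1/x$ singularities of the separate graphs cancel in Eq.~(\ref{phat}). So do the terms $y\ln x$, $a\ln x$ and $\zeta\ln x$.

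\section{Loop couplings}

It remains to add the bubble (c). Along the flat direction $p^{(1)}=\ln v^2+{\rm const}$, so the $h^2F^2$ vertex is given by $\partial^2p/\partial v^2=-2/v^2$. Closing its $h$ lines adds to $p$ the tadpole
\begin{equation}
-\tfrac12m_h^2\left[\ln(m_h^2/\mu^2)-1\right].
\label{tad}
\end{equation}
Since $R\,m_h^2=2\rho$, the bubble at zero momentum is $\rho\ln(\mu^2/m_h^2)$. On shell, the logarithm is replaced by the two-point function $B_0=\ln(\mu^2/m_h^2)+2-\pi/\sqrt3$.

We insert Eq.~(\ref{phat}) into Eqs.~(\ref{master}) and (\ref{Dp}), use Eqs.~(\ref{zzeta}), (\ref{anom}) and (\ref{flow}), and then choose $\mu^2=x$. This gives our main result,
\begin{equation}
S=1+\Gamma+S_2,\qquad \Gamma=2x-y-a+2c^2y,
\label{S}
\end{equation}
where the three-loop term is
\begin{align}
S_2={}&\rho\left[\ln\frac{M_{H^\pm}^2}{M_h^2}-\frac43-\frac{\pi}{\sqrt3}\right]
+\Gamma^2+\Gamma_2-7\bar\gamma-\left(\tfrac{39}2c^2+18c^4\right)y^2\nonumber\\
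&-3(1+6c^2)\,y^2\ln\eta-3a\,(a+2c^2y)\ln\eta_a\nonumber\\
&+\Gamma x\left[f(\eta)+f(\eta_a)\right]+4a(a-x)f'(\eta_a)\nonumber\\
&+y\,(4y-4x+10c^2y)\left[f'(\eta)+2c^2\eta\,(g+\eta g')\right]\nonumber\\
&+2c^2y\,(3y-2x-a+12c^2y)(\eta g-1)\nonumber\\
&+2c^2y\,(2x+3y+a)\left[(\eta+2)g+2\ln\eta-3\right].
\label{S2}
\end{align}
Here $g=g(\eta)$, and $\Gamma_2$, $\bar\gamma$ are the polynomials in Eq.~(\ref{anom}). The term $1$ in Eq.~(\ref{S}) is the effect found in \cite{GKO}, and $\Gamma$ belongs to the order calculated in \cite{DS}.

For the $W$ coupling we need only the one-loop $Z_G$, which comes from the $HH^\pm$ and $AH^\pm$ loops. Equation (\ref{aux}) gives
\begin{equation}
Z_G=1+\frac12\sum_{b=y,a}\left[\frac{x+b}2-\frac{xb}{b-x}\ln\frac bx\right],\qquad
W=-\gamma_h+\left(\dot x\partial_x+\dot y\partial_y+\dot a\partial_a\right)Z_G .
\label{W}
\end{equation}
Equations (\ref{ratio}), (\ref{tri}) and (\ref{S})--(\ref{W}) determine $\chi_{\gamma\gamma}/\chi_f$ at three loops.

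To pass to pole masses one may put $x_j=\xi_j$ everywhere except in the term $\Gamma$ of Eq.~(\ref{S}). There one needs the one-loop relation $Z_G\,\xi_j=x_j+\Pi_j$, where the self-energies, including $n\cdot\tau$, are
\begin{align}
\Pi_j&=-\frac12\sum_k\left[x_kI_k+(x_j-x_k)^2B_0(x_j;0,x_k)\right]\nonumber\\
&\quad-2x_j^2B_0(x_j;m_h^2,x_j)+c^2y\,\sigma_j,\label{pole}\\
\sigma_j&=2\left[I_j-I_y-yB_0(x_j;y,x_j)\right]\quad\mbox{for }H^\pm,\ A,\nonumber\\
\sigma_H&=-y\left[9B_0(y;y,y)+B_0(y;a,a)+2B_0(y;x,x)\right].\nonumber
\end{align}
Here $B_0(s;b,b')=-\int_0^1dt\,\ln(|tb+(1-t)b'-ws|/\mu^2)$. The $\mu$ dependence of $\Pi_j$ cancels that in Eq.~(\ref{flow}). We keep the physical $h$ mass in $B_0$ because it gives a correction linear in $M_h/M$.

The $Z\gamma$ coupling follows from a parity argument of the kind used in \cite{Azatov}. For $M_A=M_{H^\pm}$ one has $\lambda_4=\lambda_5$, and the potential has a custodial $O(4)$ symmetry. This includes the reflection of the imaginary parts of both neutral fields.

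The charged scalars couple to the combination $\mathcal A_\mu+\cot2\theta_W\,Z_\mu$, where $\mathcal A_\mu$ is the photon. Their current is even under the reflection, while the current of the neutral scalars is odd. The hard $hZ\gamma$ vertex is therefore $\cot2\theta_W$ times the hard $h\gamma\gamma$ vertex, in all orders in the quartic couplings. Since $W$ and the graphs (c), (d) first enter at three loops, we have at two loops
\begin{equation}
\frac{\chi_{Z\gamma}}{\chi_f}-1=(1+\Gamma)\left(\chi_{Z\gamma}^{\rm 1\,loop}-1\right).
\end{equation}
At this order $\chi_f=\sqrt{Z_G}-\sum_jx_j/12$, in agreement with Eq.~(53) of \cite{DS}.

\section{Distinguishing models for equal heavy masses}

Let all heavy pole masses equal $M$, so that $\xi_j=\xi$. The functions at $\eta=1$ are
\[
f=f'=\tfrac12,\qquad g=\tfrac13(2\phi_1-1),\qquad g'=\tfrac29(\phi_1-5),
\]
with $\phi_1=\phi(1)=(4/\sqrt3)\,{\rm Cl}_2(\pi/3)=2.3439$. Equation (\ref{pole}) becomes
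\begin{align}
\Pi_j&=-2\xi^2(1-\omega)-N_jc^2\xi^2\left(2-\frac\pi{\sqrt3}\right),\\
\omega&=\int_0^1dt\,\ln\left[1+\frac{M_h^2(1-t)}{M^2t^2}\right],\nonumber
\end{align}
with $N_j=2$ for $H^\pm$ and $A$, and $N_H=12$. We obtain $\rho=2\xi^2$, $W=-(1+\frac32c^2)\xi^2$ and
\begin{align}
S={}&1+2c^2\xi+\xi^2\bigg\{2\ln\frac{M^2}{M_h^2}-\frac{23}3-\frac{2\pi}{\sqrt3}\nonumber\\
&+c^2\left[24\phi_1-\frac{177}2+\frac{10\pi}{\sqrt3}-4\omega\right]
+c^4\left[\frac{304\phi_1-368}9-\frac{24\pi}{\sqrt3}\right]\bigg\}.
\label{Sdeg}
\end{align}

For $\tan\beta=1$ we can also find the width itself. This requires $K$ at two loops. In the Higgs basis the only large interaction is now $x|H_1|^2|H_2|^2$. At $\mu^2=x$ the heavy fields have the tree-level squared mass $x+n\cdot\tau=x+2x^2$. Their loop gives
\[
Z_h-Z_G=\frac23\,\frac{x^2}{x+2x^2}=\frac23x-\frac43x^2 .
\]

At two loops we attach two external legs to the sunset with one $h$ line, parameterized as in Eq.~(\ref{Jxx}). An external Euclidean momentum $q$ multiplies the integrand by $e^{-q^2r}$. Here $r$ is the resistance between the two legs when the proper times are regarded as resistances \cite{BjD}.

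The graph with the legs at the two vertices is common to $Z_h$ and $Z_G$, and cancels. If one leg or both legs lie on the heavy ring, the average resistance is, respectively,
\[
r_1=\frac T6-\frac{Tw}{3(1+u)},\qquad r_2=\frac T6-\frac{Tw}{6(1+u)} .
\]
The contribution to $Z_h-Z_G$ is then
\begin{align}
&\int d^3\alpha\;\Delta^{\epsilon-2}e^{-xT}\left(-8x^3Tr_1+4x^4T^2r_2\right)\nonumber\\
&\qquad=-\frac83x^2\left(\frac1\epsilon+\frac12-2\ell\right)
+\frac43x^2\left(\frac1\epsilon+\frac{11}4-2\ell\right).
\end{align}
The coupling and mass counterterms in the one-loop graph add $\frac83x^2(1/\epsilon-\ell)$ and $-\frac43x^2(1/\epsilon+1-\ell)$. Both poles cancel, and at $\ell=0$ the sum is $x^2$. With $x=\xi+2(1-\omega)\xi^2$, Eq.~(\ref{chif}) gives
\begin{equation}
\chi_f=1-\frac\xi3-\xi^2\left[\frac{1-2\omega}3+\frac{4\pi}{\sqrt3}-6\right].
\label{chifdeg}
\end{equation}

For $M_h=125$~GeV one has $A_W=-8.32$ and $A_{\rm SM}=-6.49$, so Eq.~(\ref{ratio}) reads
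\begin{equation}
\chi_{\gamma\gamma}/\chi_f=1-0.0514\,S+1.283\,W+1.00\,\rho .
\label{num}
\end{equation}
Table~1 evaluates these formulas. At $\tan\beta=1$ the ratio of the two-photon and fermionic widths has no two-loop term of order $\xi$. The three-loop term is thus its first correction that grows with $M$. At 600~GeV it reaches 1\%, half of the experimental error assumed in \cite{GKO}.

\begin{table}[htb]
\caption{Widths relative to the SM for equal heavy masses and $\tan\beta=1$. The amplitudes are truncated at the stated order and then squared. At one loop both quantities equal $0.900$.}
\begin{center}
\begin{tabular}{cccccc}
\hline
 & & \multicolumn{2}{c}{$(\chi_{\gamma\gamma}/\chi_f)^2$} & \multicolumn{2}{c}{$\chi_{\gamma\gamma}^2$}\\
$M$ (GeV) & $\xi$ & 2 loops & 3 loops & 2 loops & 3 loops\\
\hline
400 & 0.0334 & 0.900 & 0.902 & 0.880 & 0.880\\
500 & 0.0522 & 0.900 & 0.905 & 0.869 & 0.868\\
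600 & 0.0752 & 0.900 & 0.910 & 0.855 & 0.853\\
\hline
\end{tabular}
\end{center}
\end{table}

The dependence on $\tan\beta$ is limited by tree-level unitarity. For $|a_0|\le\frac12$, the singlet channel \cite{KKT} requires, in our units,
\[
\tfrac32(\lambda_1+\lambda_2)+\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}\le\frac1{2\pi}.
\]
By Eq.~(\ref{lam}) this implies $(1+3c^2)\,\xi\le1/4\pi$, and hence $M\le617$~GeV. The $c$-dependent part of Eq.~(\ref{num}) is
\[
-c^2\xi\left[0.103+(1.20-0.21\,\omega)\,\xi-0.27\,c^2\xi\right].
\]
For $M\ge400$~GeV it lies between $-0.0021$ and $0$. Throughout this region the three-loop formula therefore gives
\begin{equation}
0.898\le(\chi_{\gamma\gamma}/\chi_f)^2\le0.912 .
\label{range}
\end{equation}

Equation (\ref{range}) is the range of the leading-power result, not an error estimate. Two-loop terms that do not grow with $M$ have been omitted. At the lower masses they can be as large as the three-loop term; those from the top Yukawa coupling are included in \cite{DS}.

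At four loops the width also acquires the factor $1+\delta Z_H(\chi_{3h}-1)^2$ \cite{DGMP}, which is $0.97$ at 600~GeV. This factor cancels in $\chi_{\gamma\gamma}/\chi_f$, so the ratio is the cleaner observable. We have not imposed flavour or direct-search bounds. They depend on the Yukawa type and are severe for Model~II at these masses.

\section{Conclusion}

In the SM-like 2HDM without soft $Z_2$ breaking, the hard $h\gamma\gamma$ vertex obeys a scaling relation. It fixes the three-loop vertex in terms of two-loop graphs and known renormalization group functions. After adding the soft contributions, we obtained the ratio of the two-photon and fermionic widths at three loops, for any heavy spectrum and any $\tan\beta$, at leading power in the heavy masses.

For equal heavy masses and $\tan\beta=1$ we found the absolute width to the same order. For $M_A=M_{H^\pm}$ we found the $Z\gamma$ width at two loops. The method does not cover $m_{12}^2\sim M^2$, where genuine three-loop integrals are needed.

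For equal heavy masses from 400~GeV up to the unitarity limit, the ratio remains 9--10\% below its SM value. A measurement of this ratio at the 2\% level would thus separate the scenario from the SM even when the quartic couplings are close to that limit.

\begin{thebibliography}{99}
\bibitem{GKO} I.F. Ginzburg, M. Krawczyk and P. Osland, Nucl. Instrum. Meth. A 472 (2001) 149, hep-ph/0101229.
\bibitem{BD} G. Bhattacharyya and D. Das, Phys. Rev. D 91 (2015) 015005, arXiv:1408.6133; D. Das, M. Levy, S. Pandey, I. Saha and A. Sarkar, arXiv:2603.23280.
\bibitem{DS} G. Degrassi and P. Slavich, Eur. Phys. J. C 83 (2023) 941, arXiv:2307.02476.
\bibitem{ABK} M. Aiko, J. Braathen and S. Kanemura, arXiv:2307.14976.
\bibitem{LET} J. Ellis, M.K. Gaillard and D.V. Nanopoulos, Nucl. Phys. B 106 (1976) 292; M.A. Shifman, A.I. Vainshtein, M.B. Voloshin and V.I. Zakharov, Sov. J. Nucl. Phys. 30 (1979) 711; B.A. Kniehl and M. Spira, Z. Phys. C 69 (1995) 77, hep-ph/9505225.
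\bibitem{CKS} K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, Nucl. Phys. B 510 (1998) 61.
\bibitem{GW} E. Gildener and S. Weinberg, Phys. Rev. D 13 (1976) 3333; for the 2HDM at two loops, E.J. Eichten and K. Lane, arXiv:2209.06632.
\bibitem{Smirnov} V.A. Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses}, Springer Tracts Mod. Phys. 177 (2002).
\bibitem{DGMP} G. Degrassi, P.P. Giardino, F. Maltoni and D. Pagani, JHEP 12 (2016) 080, arXiv:1607.04251, Eqs.~(2.2)--(2.4) and Table~1; see also M. Gorbahn and U. Haisch, JHEP 10 (2016) 094.
\bibitem{KOSY} S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Rev. D 70 (2004) 115002.
\bibitem{MV} M.E. Machacek and M.T. Vaughn, Nucl. Phys. B 222 (1983) 83; B 249 (1985) 70.
\bibitem{CE} D. Chowdhury and O. Eberhardt, JHEP 11 (2015) 052, arXiv:1503.08216.
\bibitem{MSS} L.N. Mihaila, J. Salomon and M. Steinhauser, Phys. Rev. Lett. 108 (2012) 151602, arXiv:1201.5868, Eq.~(5); for the 2HDM, F. Herren, L. Mihaila and M. Steinhauser, Phys. Rev. D 97 (2018) 015016, arXiv:1712.06614.
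\bibitem{Azatov} A. Azatov, R. Contino, A. Di Iura and J. Galloway, Phys. Rev. D 88 (2013) 075019.
\bibitem{BjD} J.D. Bjorken and S.D. Drell, {\it Relativistic Quantum Fields} (McGraw-Hill, 1965), Ch.~18.
\bibitem{KKT} S. Kanemura, T. Kubota and E. Takasugi, Phys. Lett. B 313 (1993) 155.
\end{thebibliography}

\end{document}
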